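\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\hatt}[1]{\widehat{#1}}
\newcommand{\com}{\mathrm{com}}
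\newcommand{\av}{\mathrm{av}}
\newcommand{\wlin}{\omega_{\mathrm{lin}}}
\newcommand{\wcov}{\omega_{\mathrm{cov}}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}

\title{\textbf{Sharp Deformation Stability\\ of Random Dyadic Shift Scattering:}\\[3pt]\Large\textbf{Lipschitz Warps and the Haar Logarithm}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chung recently built a scattering-type feature map from a dyadic shift with $J+1$ scales, averaged over random lattices. For $C^{1,\delta}$ generators and $C^2$ warps $\tau$, he proved a deformation bound that is uniform in $J$ and involves $\norm{\tau''}_\infty$, and he conjectured a similar bound with a logarithmic loss for the Haar generator. We prove scale-uniform bounds for all Lipschitz warps, with no curvature term. If $\norm{\tau'}_\infty\le\eps\le\frac12$ and the Fourier transform of the generator decays like $\abs\xi^{-\alpha}$, the error is $O(\eps)$ for $\alpha>1$, $O(\eps^\alpha)$ for $\alpha<1$, and $O(\eps\sqrt{\min\{J+1,\log(1/\eps)\}})$ for $\alpha=1$. The last case contains Haar and proves a stronger form of the conjecture. For Haar we obtain a matching lower bound for all $\eps$ and $J$. It holds for the linear defect and also for the nonlinear feature map after pooling, so the logarithm cannot be removed. We also show that for smooth generators and small $\eps$ a single lattice is never scale-uniform, which was previously known only under a positivity condition checked numerically.
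\end{abstract}

\noindent\textbf{Keywords:} dyadic shift; random dyadic lattices; deformation stability; Lipschitz commutator; Haar system; scattering transform\\
\textbf{MSC 2020:} 42B20, 42C40 (primary); 42B25, 68T07 (secondary)

\tableofcontents

%==================================================================
\section{Introduction}\label{sec:intro}

\paragraph{Dyadic shifts.}
A dyadic shift sends each wavelet to a normalized difference of two wavelets at the next finer scale. The Haar shift was introduced by Petermichl [P00], who recovered the Hilbert transform from its translates and dilates. An individual shift is tied to its lattice, and translation invariance appears only after the lattice is randomized.

\paragraph{The network.}
Let $S^J_\beta$ be the shift generated by a compactly supported orthonormal wavelet $\psi$ on the lattice with offset $\beta$, using the scales $1,\frac12,\dots,2^{-J}$. The dyadic shift scattering network of Chung [Chu26] is
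\[
\Psi_1'f=\E_\beta\abs{S^J_\beta f},\qquad \Phi f=(A_Jf,\ A_J\Psi_1'f),
\]
where $A_J$ is a low-pass filter of width $2^J$. Consider a deformation $L_\tau f(x)=f(x-\tau(x))$ with $\norm{\tau'}_\infty\le\eps$, where $0<\eps\le\frac12$. Its effect can be measured by the linear defect $G_\beta$ of the shift (see \eqref{eq:G}), by the covariance error $\Psi_1'L_\tau f-L_\tau\Psi_1'f$, or by the change in $\Phi f$. We address three questions left open in [Chu26].
\begin{enumerate}[label=(Q\arabic*),leftmargin=3em,nosep]
\item How much regularity of $\tau$ and $\psi$ is needed for a bound that is uniform in $J$?
\item What is the true order of the error for the Haar generator?
\item Is the lattice average necessary for every smooth generator?
\end{enumerate}

\paragraph{What is known.}
The following results are from [Chu26]. For Haar and for $C^1$ generators, the covariance error is $O((J+1)\eps)$ (Theorem~1.1 there). For $\psi\in C^{1,\delta}$ and $\nu=\norm{\tau''}_\infty<\infty$, the averaged defect is $O(\eps+\eps\nu^\delta+\eps^\delta\nu)$ uniformly in $J$, and this gives a stability estimate for $\Phi$ (Theorem~1.2(iii) and Corollary~1.3). For Haar, a uniform bound is known only for affine warps, where it is $O(\eps\log\frac e\eps)$ (Theorem~1.2(ii)). Conjecture~5.22 predicts $O(\eps\log\frac e\eps+\nu)$ for Haar and $C^2$ warps, and suggests that the logarithm might be unnecessary. On a single lattice, for $\psi\in C^{1,\delta}$, the defect is unbounded in $J$ if a certain constant $\sigma_\eps$ is positive (Theorem~1.2(i)). Positivity was checked numerically for two generators and three values of $\eps$.

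\paragraph{Main results.}
For $\alpha>0$ put
\[
\Omega_\alpha(\eps,J)=\begin{cases}\eps,&\alpha>1,\\ \eps\sqrt{\min\{J+1,\ \log_2(1/\eps)\}},&\alpha=1,\\ \eps^\alpha,&\alpha<1.\end{cases}
\]
We write $\phi$ for the profile of the pooling filter.

\begin{theorem}[Lipschitz warps]\label{mt:A}
Let $\psi$ be a real, compactly supported orthonormal wavelet with $\hatt\psi(\xi)=O(\abs\xi^{-\alpha})$, and allow any child offset. There is $C=C(\psi,\alpha)$ such that, for all $J\ge0$ and all Lipschitz $\tau$ with $\norm{\tau'}_\infty\le\eps\le\frac12$,
\[
\big(\E_\beta\norm{G_\beta f}_2^2\big)^{1/2}+\norm{\Psi_1'L_\tau f-L_\tau\Psi_1'f}_2\le C\,\Omega_\alpha(\eps,J)\norm f_2 .
\]
If $\tau$ is also bounded, then
\[
\norm{\Phi(L_\tau f)-\Phi f}\le C\big[\Omega_\alpha(\eps,J)+2^{-J}\norm{\phi'}_1\norm\tau_\infty\big]\norm f_2 .
\]
\end{theorem}

The case $\alpha>1$ includes all $C^{1,\delta}$ generators, so the curvature terms in [Chu26] can be deleted. It also includes the Daubechies wavelet db2, which is not $C^1$. The case $\alpha=1$ includes Haar and all $C^1$ generators. It proves Conjecture~5.22 of [Chu26], and it lowers the finite-depth factor $J+1$ to $\sqrt{J+1}$. For $\alpha\le1$ and wavelets given by finite filters, the decay hypothesis is necessary for a covariance bound $O(\eps^\alpha)$ (Proposition~\ref{prop:nec}).

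To state the lower bounds, define
\begin{gather*}
\wlin(\eps,J)=\sup\big(\E_\beta\norm{G_\beta f}_2^2\big)^{1/2},\qquad
\wcov(\eps,J)=\sup\norm{\Psi_1'L_\tau f-L_\tau\Psi_1'f}_2,\\
\omega_\Phi(\eps,J)=\sup\norm{\Phi(L_\tau f)-\Phi f}.
\end{gather*}
The suprema are over $\norm f_2\le1$ and $\norm{\tau'}_\infty\le\eps$. In the last one we also require $2^{-J}\norm\tau_\infty\le\eps$.

\begin{theorem}[Exact order for Haar]\label{mt:B}
For the Haar generator, all $J\ge0$ and all $0<\eps\le\frac12$,
\[
\wlin(\eps,J)\asymp\wcov(\eps,J)\asymp\omega_\Phi(\eps,J)\asymp\eps\sqrt{\min\{J+1,\ \log_2(1/\eps)\}},
\]
with constants depending only on $\phi$. The lower bounds use only smooth warps with $\norm{\tau''}_\infty\le C2^{-J}\eps$.
\end{theorem}

Thus the Haar feature map is not Lipschitz stable to deformations uniformly in $J$, even if a curvature term is allowed. Our last result answers (Q3).

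\begin{theorem}[A single lattice]\label{mt:C}
Let $\psi\in C^{1,\delta}$ be a real, compactly supported orthonormal wavelet, with any child offset. Then $\sigma_\eps>0$ for all sufficiently small $\eps>0$. For these $\eps$ and $\tau(x)=\eps x$, every lattice satisfies $\liminf_{J\to\infty}\norm{G_\beta}/\sqrt{J+1}>0$.
\end{theorem}

\paragraph{The mechanism.}
For the upper bound, we regard the family $(S^J_\beta)_\beta$ as one convolution operator with values in $L^2(\R/\Z)$. Mollifying the analysing wavelet at scale $\eps$ changes this operator by $O(\eps^{\min(\alpha,1)})$. For the mollified operator, the defect is an exact integral of first-order commutators, so there is no Taylor remainder to control by curvature. For Haar, about $\log_2\frac1\eps$ scales contribute at each frequency, and a Carleson measure estimate shows that they add in $\ell^2$.

The lower bound must survive the modulus and the averages over $\beta$ and $x$, under which the contributions of different scales tend to cancel. We construct a signal with a rapidly oscillating part on one sparse set and a large slow part on another. The slow part suppresses the response on certain lattices. The two sets are coupled through their binary digits, so that this suppression creates a bias of the same sign at a fixed proportion of the scales.

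\paragraph{Related work.}
\emph{Dyadic shifts.} Random lattices are central to the representation theorems of Petermichl [P00] and Hyt\"onen [H12]. From [Chu26] we take the local translation identity, the commutator form of the defect, and the observation that lattice averages are Fourier multipliers. An upper bound $\eps\sqrt{\log(1/\eps)}$ appears in [Chu26, Theorem~5.18(b)] for affine warps and scale-separated channels, where the scales are orthogonal by definition.

\emph{Commutators.} It is classical that Calder\'on's commutator [Cal65] arises by differentiating a conjugation by a change of variables; see the survey [Sem07]. Our frequency splitting is Bony's [Bon81], and Lemma~\ref{lem:synth} is a discrete form of the $T(1)$ argument for square functions [CJ87].

\emph{Scattering.} Deformation stability of wavelet scattering is due to Mallat [M12], and was extended to $C^{1,\gamma}$ warps by Nicola--Trapasso [NT23]. Getter--Trapasso [GT26] combine a deformation flow with paradifferential estimates for smooth wave-packet filters. Sections~\ref{ssec:flow} and~\ref{ssec:freq} follow the same general plan.

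\paragraph{Organization.}
Section~\ref{sec:setting} fixes the notation. Theorems~\ref{mt:A}, \ref{mt:B} and~\ref{mt:C} are proved in Sections~\ref{sec:upper}, \ref{sec:haar} and~\ref{sec:single}. Section~\ref{sec:disc} lists what remains open.

%==================================================================
\section{Setting}\label{sec:setting}

We follow the notation of [Chu26]. The Fourier transform is $\hatt f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$. Unmarked norms are $L^2$ norms or the corresponding operator norms. Constants $c,C>0$ never depend on $J$, $\beta$, $\eps$, $\tau$ or $f$.

\subsection{Generators and shifts}
Let $\psi$ be a real orthonormal wavelet supported in $[0,L]$. Fix a child offset $m\in\{0,\dots,L-1\}$ and put $\Theta(s)=\psi(2s-m)-\psi(2s-m-1)$. Then $\Theta$ is supported in $[0,L]$. Since $\int\psi=0$, we have $\int\Theta=\int s\,\Theta(s)\,ds=0$.

Let $\beta$ be uniform on $[0,1)$, and let $\D^\beta$ consist of the intervals $I=\beta+2^{-j}[k,k+1)$ with $0\le j\le J$ and $k\in\Z$. Write $c_I$ for the left endpoint of $I$. For a profile $g$ put $g_I(x)=\abs I^{-1/2}g((x-c_I)/\abs I)$. The shift is
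\[
S^J_\beta f=\sum_{I\in\D^\beta}\ip f{\psi_I}\Theta_I .
\]
It is $1$-periodic in $\beta$. The $\Theta_I$ are normalized differences of disjoint pairs of wavelets. Hence they are orthonormal, and $\norm{S^J_\beta}\le1$.

\begin{assumption}[Spectral decay]\label{ass}
$\abs{\hatt\psi(t)}\le C(1+\abs t)^{-\alpha}$ for some $\alpha>0$.
\end{assumption}

We say that $\psi$ has \emph{finite filters} if
\begin{equation}\label{eq:filter}
\hatt\psi(2t)=\pp(t)\hatt\varphi(t),\qquad\hatt\varphi(t)=\prod_{k\ge1}\qq(2^{-k}t),\qquad
\begin{pmatrix}\pp(t)&\qq(t)\\ \pp(t+\frac12)&\qq(t+\frac12)\end{pmatrix}\text{ is unitary},
\end{equation}
where $\pp,\qq$ are $1$-periodic trigonometric polynomials and $\qq(0)=1$. This holds for all the standard families [Dau92, Ch.~6], and for every continuous compactly supported orthonormal wavelet [LR93]. It is used only in Proposition~\ref{prop:nec} and Section~\ref{sec:single}.

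\paragraph{Examples.}
One may take $\alpha=1+\delta$ if $\psi\in C^{1,\delta}$. One may take $\alpha=1$ if $\psi$ has bounded variation, in particular for the Haar function $h=\one_{[0,1/2)}-\one_{[1/2,1)}$. For Daubechies wavelets and symlets of order $N\ge2$ we have $\abs{\qq(t)}^2=\cos^{2N}(\pi t)P_N(\sin^2\pi t)$, where $\max_{[0,1]}P_N=\binom{2N-1}{N-1}<4^{N-1}$. The product formula then gives $\alpha=N-\frac12\log_2\binom{2N-1}{N-1}>1$; see [Dau92, Sec.~7.1].

\subsection{Feature map and deformations}
Let $\phi\ge0$ with $\int\phi=1$ and $\phi'\in L^1$. The operator $A_J$ is convolution with $2^{-J}\phi(2^{-J}\cdot)$. For a real Lipschitz $\tau$ with $\norm{\tau'}_\infty\le\eps\le\frac12$, put $\rho=\mathrm{id}-\tau$, so that $L_\tau f=f\circ\rho$, and put $\Lambda_\tau f=\rho'\,L_\tau f$. The operators $L_\tau$, $\Lambda_\tau$ and $\Lambda_\tau^{-1}$ have norm at most $\sqrt2$. The defect of [Chu26, Proposition~4.3] is
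\begin{equation}\label{eq:G}
G_\beta f(x)=S^J_\beta[\Lambda_\tau f](x)-S^J_\beta[f(\cdot-\tau(x))](x)=S^J_\beta\Lambda_\tau f(x)-S^J_{\beta-\tau(x)}f(\rho(x)).
\end{equation}
We use the pooling estimate [Chu26, Lemma~4.9]:
\begin{equation}\label{eq:pool}
\norm{A_JL_\tau-A_J}\le3\eps+2\cdot2^{-J}\norm{\phi'}_1\norm\tau_\infty .
\end{equation}
It is stated there for $\tau\in C^1$. It extends to Lipschitz $\tau$ by mollifying $\tau$, since the operators $L_\tau$ then converge strongly.

\subsection{Structural facts}
Let $\HH=L^2(\R/\Z)$. For compactly supported $g\in L^2$ define
\[
W_j^gf(y)=\int2^jg(2^j(v-y))f(v)\,dv,\qquad
\Sigma_ju(x,\theta)=\sum_{k\in\Z}\Theta(2^j\theta-k)\,u(x-\theta+2^{-j}k).
\]
Put $W^gf=(W^g_jf)_{j=0}^J$, $\Sigma(u_j)_j=\sum_{j=0}^J\Sigma_ju_j$, $\T^g=\Sigma W^g$ and $\T=\T^\psi$. All these operators commute with translations in $x$. Writing $j(I)=\log_2(1/\abs I)$, we have
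\begin{equation}\label{eq:Sigma}
\Sigma u(x,x-\beta)=\sum_{I\in\D^\beta}\abs I^{1/2}u_{j(I)}(c_I)\Theta_I(x),\qquad
\E_\beta\sum_{j(I)=j}\abs I\,\abs{u_j(c_I)}^2=\norm{u_j}^2 .
\end{equation}

\begin{lemma}[The lattice average as a convolution]\label{lem:lift}
The map $\Sigma$ is an isometry from $\ell^2(L^2)$ into $L^2(\R;\HH)$, and
\begin{equation}\label{eq:Tnorm}
\norm{\T^g}^2=\sup_\xi\sum_{j=0}^J\abs{\hatt g(2^{-j}\xi)}^2 .
\end{equation}
Moreover, $\Psi_1'f(x)=\norm{\T f(x,\cdot)}_{L^1(\R/\Z)}$, and
\begin{align}
\big(\E_\beta\norm{G_\beta f}^2\big)^{1/2}&=\norm{(\T\Lambda_\tau-L_\tau\T)f},\label{eq:Glift}\\
\norm{\Psi_1'L_\tau f-L_\tau\Psi_1'f}&\le\norm{(\T\Lambda_\tau-L_\tau\T)f}+\sqrt2\,\eps\norm f.\label{eq:cov}
\end{align}
\end{lemma}
\begin{proof}
The isometry follows from \eqref{eq:Sigma} and the orthonormality of the $\Theta_I$. The symbol of $W_j^g$ is $\hatt g(-2^{-j}\xi)$, which gives \eqref{eq:Tnorm}. By \eqref{eq:Sigma}, $\T f(x,x-\beta)=S^J_\beta f(x)$. This gives the formula for $\Psi_1'$, the bound $\norm\T\le1$, and the identity $G_\beta f(x)=(\T\Lambda_\tau-L_\tau\T)f(x,x-\beta)$. Finally, the covariance error at $x$ is at most $\norm{(\T L_\tau-L_\tau\T)f(x,\cdot)}_\HH$, and $L_\tau=\Lambda_\tau+\tau'L_\tau$.
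\end{proof}

%==================================================================
\section{Scale-uniform stability for Lipschitz warps}\label{sec:upper}

For a bounded operator $N$ between $L^2$ spaces of scalar or Hilbert-valued functions on $\R$, define
\[
\norm N_\com=\sup\big\{\norm{aN-Na}:\ a\text{ real, bounded and $1$-Lipschitz}\big\}.
\]
We write $[a,N]=aN-Na$ and $\partial=d/dx$.

\subsection{From warps to commutators}\label{ssec:flow}
\begin{lemma}[Integration along the warp]\label{lem:flow}
Let $T$ be convolution with $K\in C_c^\infty(\R;\HH)$. Then $\norm{T\Lambda_\tau-L_\tau T}\le6\eps\norm{\partial T}_\com$.
\end{lemma}
\begin{proof}
For $0\le t\le1$ put $\rho_t=\mathrm{id}-t\tau$ and $a_t=\tau\circ\rho_t^{-1}$. Then $a_t$ is $2\eps$-Lipschitz. For compactly supported $f\in L^2$,
\begin{align*}
(T\Lambda_\tau-L_\tau T)f(x)&=\int\big[K(x-v)-K(\rho(x)-\rho(v))\big]\Lambda_\tau f(v)\,dv\\
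&=\int_0^1\!\!\int K'(\rho_t(x)-\rho_t(v))\,(\tau(x)-\tau(v))\,\Lambda_\tau f(v)\,dv\,dt\\
&=\int_0^1\big(L_{t\tau}[a_t,\partial T]\Lambda_{t\tau}^{-1}\Lambda_\tau f\big)(x)\,dt .
\end{align*}
The last step is the substitution $y=\rho_t(v)$. Only the values of $a_t$ on a bounded set enter, so we may truncate $a_t$ to a bounded function. Minkowski's inequality gives the constant $2(\sqrt2)^3<6$.
\end{proof}

\subsection{Frequency localization}\label{ssec:freq}
Fix a real even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $P_l$ have symbol $\chi(2^{-l}\xi)$, and put $\Delta_l=P_l-P_{l-1}$. Let $\Pi_l$ be the projection onto the frequencies $2^{l-1}\le\abs\xi\le2^{l+1}$. For bounded Lipschitz $a$,
\begin{equation}\label{eq:FS}
\sum_{p\in\Z}4^p\norm{\Delta_pa\cdot P_{p+4}f}^2\le C\norm{a'}_\infty^2\norm f^2 .
\end{equation}
Indeed, $2^p\Delta_pa$ is the convolution of $a'$ with an $L^1$-normalized dilate of a fixed Schwartz function of mean zero. Thus \eqref{eq:FS} is the Fefferman--Stein Carleson measure estimate followed by Carleson's embedding theorem [Ste93, Ch.~II, \S2 and Ch.~IV, \S4]. Applied to each coordinate, it also holds for $\HH$-valued $f$.

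\begin{proposition}[One frequency band suffices]\label{prop:band}
For $T$ as in Lemma~\ref{lem:flow},
\[
\norm{\partial T}_\com\le C\Big(\norm T+\sup_{l\in\Z}\norm{\partial T\Delta_l}_\com\Big).
\]
\end{proposition}
\begin{proof}
Put $N_l=\partial T\Delta_l$. Then $N_l=\Pi_lN_l\Pi_l$, $\norm{N_l}\le C2^l\norm T$, and $\sum_lN_l=\partial T$ strongly. It suffices to bound finite sums $\sum_l[a,N_l]$ for bounded $1$-Lipschitz $a$. Write $a=a_l+a^l$ with $a_l=P_{l-3}a$.

The function $a_l$ is $C$-Lipschitz and has spectrum in $\abs\xi\le2^{l-2}$. Hence the input and output frequencies of $[a_l,N_l]$ lie in $2^{l-2}\le\abs\xi\le2^{l+2}$. These bands have bounded overlap, so $\norm{\sum_l[a_l,N_l]}\le C\sup_l\norm{N_l}_\com$.

Next, $a^l=\sum_{p\ge l-2}\Delta_pa$, with uniform convergence. For $p\ge l-2$ we have $\Pi_l(\Delta_pa\cdot f)=\Pi_l(\Delta_pa\cdot P_{p+4}f)$. Therefore
\[
2^l\norm{\Pi_l(a^lf)}\le\sum_{p\ge l-2}2^{l-p}\,2^p\norm{\Delta_pa\cdot P_{p+4}f}.
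\]
Young's inequality and \eqref{eq:FS} give $\sum_l4^l\norm{\Pi_l(a^lf)}^2\le C\norm f^2$. By bounded overlap, $\norm{\sum_lN_l(a^lf)}\le C\norm T\norm f$. Also, for $F\in L^2(\R;\HH)$,
\[
\sum_l\abs{\ip{a^lN_lf}F}\le C\norm T\sum_l\norm{\Pi_lf}\,2^l\norm{\Pi_l(a^lF)}\le C\norm T\norm f\norm F.\qedhere
\]
\end{proof}

\begin{lemma}[Scalar multipliers]\label{lem:scalar}
If $N$ has symbol $\mu\in C_c^\infty(\R)$, then $\norm N_\com\le C(R\norm\mu_\infty+R^{-1}\norm{\mu''}_\infty)$ for every $R>0$.
\end{lemma}
\begin{proof}
Suppose first that a convolution operator $B$ has kernel supported in $[-r,r]$. Partition $\R$ into intervals $Q$ of length $r$, and write $[a,B]f=\sum_Q[a-a(c_Q),B](f\one_Q)$. Each term is supported in $3Q$, where $\abs{a-a(c_Q)}\le2r$. Hence $\norm B_\com\le Cr\norm B$.

Let $B_k$ be obtained by multiplying the kernel of $N$ by $\chi(x/(2^kR))$. Its symbol is the convolution of $\mu$ with an even Schwartz function of integral one and width $(2^kR)^{-1}$. So $\norm{B_0}\le C\norm\mu_\infty$, and Taylor's formula gives $\norm{N-B_k}\le C(2^kR)^{-2}\norm{\mu''}_\infty$. Apply the first paragraph to each term of $N=B_0+\sum_{k\ge0}(B_{k+1}-B_k)$.
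\end{proof}

\subsection{Orthogonality across scales}
\begin{lemma}[Commutator of the synthesis operator]\label{lem:synth}
Let $a$ be real, bounded and $1$-Lipschitz. Then $\norm{[a,\Sigma]u}\le C\sum_j2^{-j}\norm{u_j}$. If $\alpha>\frac12$, then
\[
\norm{[a,\Sigma]u}^2\le C\sum_j4^{-j}\norm{u_j}^2 .
\]
\end{lemma}
\begin{proof}
Put $\vartheta_I=\abs I^{-1}(a-a(c_I))\Theta_I$. By \eqref{eq:Sigma},
\[
[a,\Sigma]u(x,x-\beta)=\sum_{I\in\D^\beta}\abs I^{3/2}u_{j(I)}(c_I)\,\vartheta_I(x).
\]
We have $\norm{\vartheta_I}\le L$, and at each scale the supports have bounded overlap. Together with \eqref{eq:Sigma}, this proves the first bound. The second follows by duality once we show that $(\vartheta_I)$ is a Bessel family, that is, $\sum_I\abs{\ip f{\vartheta_I}}^2\le C\norm f^2$.

Fix $0<s<\min(\frac12,\alpha-\frac12)$. Call a family $(v_I)$ \emph{admissible} if $v_I=(v^I)_I$, where the profiles $v^I$ are supported in $[0,L]$ and uniformly bounded in $H^s(\R)$. The family $(\vartheta_I)$ is admissible, because $\Theta\in H^s$ and multiplication by a compactly supported Lipschitz function is bounded on $H^s$. So is the family $(\abs I^{-1/2}\one_I)$. Put $I^*=c_I+\abs I\,[-1,L+1]$.

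\emph{(i) Admissible families of mean zero are Bessel.} Let $f_l$ be the part of $f$ with frequencies $2^l\le\abs\xi<2^{l+1}$, and let $\abs I=2^{-j}$. If $l\le j$, Poincar\'e's inequality gives $\abs{\ip{f_l}{v_I}}\le C2^{-j}\norm{f_l'}_{L^2(I^*)}$. If $l>j$, mollify $v^I$ at scale $r=2^{j-l}$. This gives $v^I=v_1+v_2$ with $\norm{v_1'}\le Cr^{s-1}$ and $\norm{v_2}\le Cr^s$. Integrating by parts in the first term,
\[
\abs{\ip{f_l}{v_I}}\le Cr^{s-1}2^j\norm{\partial^{-1}f_l}_{L^2(I^*)}+Cr^s\norm{f_l}_{L^2(I^*)}.
\]
In both cases $(\sum_{j(I)=j}\abs{\ip{f_l}{v_I}}^2)^{1/2}\le C2^{-s\abs{l-j}}\norm{f_l}$. Young's inequality proves (i).

\emph{(ii) The means of $\vartheta_I$.} The primitive $\tilde\Theta(t)=\int_0^t\Theta$ is supported in $[0,L]$, lies in $H^1$ and has mean zero. Integration by parts gives $\kappa_I:=\int\vartheta_I=-\ip{a'}{\tilde\Theta_I}$. By (i), for every $Q\in\D^\beta$,
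\[
\sum_{I\subset Q}\abs{\kappa_I}^2\le C\norm{a'\one_{Q^*}}^2\le C\abs Q .
\]
By the dyadic Carleson embedding theorem, $(\kappa_I\one_I/\abs I)$ is Bessel. Since $\abs{\kappa_I}\le C\abs I^{1/2}$, the family $(\vartheta_I-\kappa_I\one_I/\abs I)$ is admissible. It has mean zero, so it is Bessel by (i).
\end{proof}

\subsection{Proof of the upper bound}
\begin{proof}[Proof of Theorem~\ref{mt:A}]
Fix a real even $\eta\in C_c^\infty(\R)$ with $\int\eta=1$, and define $g\in C_c^\infty$ by $\hatt g(t)=\hatt\psi(t)\hatt\eta(\eps t)$. With $\alpha'=\min(\alpha,1)$ we have $\abs{\hatt\psi(t)-\hatt g(t)}\le C\min(1,\eps^2t^2)\abs t^{-\alpha'}$. Hence \eqref{eq:Tnorm} gives
\[
\norm{\T-\T^g}\le C\eps^{\alpha'},\qquad\norm{\T^g}\le C .
\]
The operator $\T^g$ is convolution with a kernel in $C_c^\infty(\R;\HH)$. By Lemma~\ref{lem:flow} and Proposition~\ref{prop:band},
\begin{equation}\label{eq:reduce}
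\norm{\T\Lambda_\tau-L_\tau\T}\le C\eps^{\alpha'}+C\eps\sup_l\norm{\partial\T^g\Delta_l}_\com .
\end{equation}

Fix $l$. Then $\partial\T^g\Delta_l=\Sigma N$, where $N=(N_j)_{j=0}^J$ and $N_j$ has symbol
\[
\mu_j(\xi)=2\pi i\xi\,\hatt g(-2^{-j}\xi)\big[\chi(2^{-l}\xi)-\chi(2^{1-l}\xi)\big].
\]
Since $\psi$ has compact support, $\hatt\psi$ equals its convolution with a suitable Schwartz function. Its derivatives therefore also obey the bound in Assumption~\ref{ass}. Thus $\hatt g$ and its first two derivatives are bounded by $C(1+\abs t)^{-\alpha}(1+\eps\abs t)^{-2}$, and $\abs{\hatt g(t)}\le C\abs t$. Put
\[
b_n=2^n\quad(n<0),\qquad b_n=2^{(1-\alpha)n}(1+\eps2^n)^{-2}\quad(n\ge0).
\]
With $R=\max(2^{-j},2^{-l})$, Leibniz's rule gives $R\norm{\mu_j}_\infty+R^{-1}\norm{\mu_j''}_\infty\le Cb_{l-j}$. By Lemma~\ref{lem:scalar},
\[
\norm{N_j}_\com+2^{-j}\norm{N_j}\le Cb_{l-j}.
\]
Now use $[a,\Sigma N]=\Sigma[a,N]+[a,\Sigma]N$. Since $\Sigma$ is an isometry, Lemma~\ref{lem:synth} gives
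\[
\norm{\Sigma N}_\com\le C\sum_{n\in\Z}b_n\quad\text{for all }\alpha,\qquad
\norm{\Sigma N}_\com^2\le C\sum_{j=0}^Jb_{l-j}^2\quad\text{for }\alpha>\tfrac12 .
\]
The first sum is $O(1)$ if $\alpha>1$ and $O(\eps^{\alpha-1})$ if $\alpha<1$. If $\alpha=1$, the second sum is at most $C\min\{J+1,\log_2\frac1\eps\}$. So the right side of \eqref{eq:reduce} is at most $C\Omega_\alpha(\eps,J)$. With \eqref{eq:Glift} and \eqref{eq:cov}, this proves the first assertion. The second follows from \eqref{eq:pool}, the bound $\norm{\Psi_1'f}\le\norm f$, and
\begin{equation}\label{eq:split}
A_J\Psi_1'L_\tau f-A_J\Psi_1'f=A_J(\Psi_1'L_\tau f-L_\tau\Psi_1'f)+(A_JL_\tau-A_J)\Psi_1'f .\qedhere
\end{equation}
\end{proof}

\begin{remark}[Variants of the network]
For the scale-separated channels of [Chu26], replace $\Sigma u$ by $(\Sigma_ju_j)_j$ and $\HH$ by $\HH^{J+1}$. This map is again an isometry, and both bounds of Lemma~\ref{lem:synth} follow from the single-scale case. The same proof therefore bounds the separated covariance error by $C\Omega_\alpha(\eps,J)\norm f$. Dilating the lattice by $r$ replaces $\tau$ by $\tau(r\,\cdot)/r$, which has the same Lipschitz constant. Hence the covariance bounds also hold after averaging over dilations.
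\end{remark}

\subsection{Necessity of the spectral decay}
The shift is local, so $\Psi_1'f$ is defined for bounded periodic $f$, and it has the same period as $f$. Let $\N(f)$ be the mean of $\Psi_1'f$ over a period, and let $\norm f_\av$ be the root mean square of $f$. Write $f_\lambda(x)=f(\lambda x)$ and $e_\xi(x)=e^{2\pi i\xi x}$.

\begin{lemma}[Periodic tests]\label{lem:test}
If $f$ is bounded and periodic and $\abs{\lambda-1}\le\eps$, then
\[
\abs{\N(f_\lambda)-\N(f)}\le2\wcov(\eps,J)\norm f_\av,\qquad\abs{\lambda\N(f_\lambda)-\N(f)}\le2\wlin(\eps,J)\norm f_\av .
\]
\end{lemma}
\begin{proof}
Take $\tau(x)=(1-\lambda)x$ and the input $f\one_{[0,R]}$. On $[0,R/\lambda]$, except within a bounded distance of the endpoints, the covariance error equals $\Psi_1'f_\lambda(x)-\Psi_1'f(\lambda x)$. Integrate over this set, apply Cauchy--Schwarz and let $R\to\infty$. For the second bound argue in the same way, using $\Lambda_\tau=\lambda L_\tau$ and \eqref{eq:Glift}.
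\end{proof}

\begin{proposition}[Converse]\label{prop:nec}
Let $\psi$ have finite filters and let $0<\alpha\le1$. If $\wcov(\eps,0)=O(\eps^\alpha)$, then $\hatt\psi(\xi)=O(\abs\xi^{-\alpha})$.
\end{proposition}
\begin{proof}
For $J=0$ we have $\N(e_\xi)=\abs{\hatt\psi(\xi)}\int_0^1\abs{\sum_k\Theta(\theta-k)e^{2\pi ik\xi}}\,d\theta$. The integral is continuous and periodic in $\xi$. It never vanishes, because by orthonormality the integrand has $L^2(0,1)$ norm one. Thus $\N(e_\xi)\asymp\abs{\hatt\psi(\xi)}$. By \eqref{eq:filter}, $\pp(0)=0$, so $\hatt\psi$ vanishes on $2\Z$. Given $\abs\xi\ge2$, choose $\lambda$ with $\lambda\xi\in2\Z$ and $\abs{\lambda-1}\le1/\abs\xi$, and apply Lemma~\ref{lem:test}.
\end{proof}

%==================================================================
\section{Lower bounds for the Haar generator}\label{sec:haar}

In this section $\psi=h$. The main step towards Theorem~\ref{mt:B} is the following.

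\begin{proposition}[A periodic signal sensitive to dilation]\label{prop:periodic}
There are absolute constants $c>0$ and $M_0$ with the following property. If $M_0\le M\le J+1$ and $0<\eps\le2^{-5M}$, then there is a real, bounded, $1$-periodic $f$ with $\norm f_\av=1$ and
\[
\abs{\N(f_{1-\eps})-\N(f)}\ge c\,\eps\sqrt M .
\]
\end{proposition}

We first study a discrete model of the $M$ finest scales of the shift, acting on a primitive of $f$.

\subsection{A discrete model}
Let $r_0,r_1,\dots$ be independent uniform signs. Put $I_0=[0,1]$. For $k\ge1$, let $I_k$ be the closed interval of length $2^k$ that has $I_{k-1}$ as its left half if $r_k=1$, and as its right half if $r_k=-1$. For $k\ge0$, let $d_k$ be the right endpoint of $I_k$ if $r_k=1$, and the left endpoint otherwise. Put $d_{-1}=1-d_0$. For $-1\le a<b$,
\begin{equation}\label{eq:dist}
d_b-d_a\in2^a\Z,\qquad2^{b-1}\le\abs{d_b-d_a}\le2^b .
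\end{equation}
For $b\ge1$ the point $d_b$ determines $I_b$, and hence $r_1,\dots,r_b$.

Write $F[I]$ for the difference quotient of $F$ over $I$. Define weights $w_k$ by
\begin{align}
\sum_{k=-1}^{M-1}w_kF(d_k)&=r_0F[I_0]+\sum_{k=1}^{M-1}(r_k-r_{k-1})F[I_k]\label{eq:w1}\\
&=F(d_0)-F(d_{-1})+\sum_{k=1}^{M-1}2^{1-k}\one_{\{r_k\ne r_{k-1}\}}\big(F(d_k)-F(d_{k-1})\big).\label{eq:w2}
\end{align}
The second equality holds because $d_{k-1}$ and $d_k$ are the endpoints of $I_k$ when $r_k\ne r_{k-1}$. Put $\dot w_k=(d_k-\frac12)w_k$. Then
\[
\abs{w_k}\le2^{1-k},\qquad\abs{d_k-\tfrac12}\le2^k,\qquad\abs{\dot w_k}\le2,
\]
and each nonzero weight has modulus at least $2^{-M}$. For $2\le k\le M-2$,
\begin{equation}\label{eq:explicit}
2^kw_k=\tfrac12-r_kr_{k-1}+\tfrac12r_kr_{k+1},\qquad
2^{-k}(d_k-\tfrac12)=\tfrac34r_k+\sum_{i=1}^{k-1}2^{-i-2}r_{k-i}.
\end{equation}
We also write $w(d_k)=w_k$ and $\dot w(d_k)=\dot w_k$ for $-1\le k\le M-1$, and set $w=\dot w=0$ at all other integers. Let $B$ be the event $\{r_0\ne r_1,\ r_1\ne r_2\}$.

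\begin{lemma}[Bias at one scale]\label{lem:bias}
For $5\le s\le M-3$ put $X_s=\sum_k\dot w_k\one_{\{w(d_k+2^s)\ne0\}}$. Then
\[
\E[\one_BX_s]=-\tfrac{55}{1024}+O(2^{-s}).
\]
The sum has at most two nonzero terms. For $p\ge2$, the probability that one of them has $\abs{k-s}\ge p$ is $O(2^{-p})$.
\end{lemma}
\begin{proof}
Let $x_1<x_2<x_3$ be the endpoints and the midpoint of $I_{s+1}$. By \eqref{eq:dist}, two of the points $d_k$ at distance $2^s$ have larger index $s$ or $s+1$. They are then the endpoints of one half of $I_{s+1}$. Hence
\[
X_s=\dot w(x_1)\one_{\{w(x_2)\ne0\}}+\dot w(x_2)\one_{\{w(x_3)\ne0\}} .
\]
The three points are $d_{s+1}$, $d_s$ and $d_t$, where $t$ is the last index below $s$ with $r_t\ne r_s$ (or $t=-1$ if there is none). Since $s-t$ has a geometric tail, the last two assertions follow.

Condition on $r_0,r_1,r_2$. These signs change $\dot w_s$ and $\dot w_{s+1}$ by $O(2^{-s})$, and the event $t\le3$ has probability $O(2^{-s})$. We read off three facts from \eqref{eq:explicit}.
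\begin{itemize}[nosep,leftmargin=1.5em]
\item If $k\ge4$ and $r_{k+1}\ne r_k$, then $2^kw_k=-r_kr_{k-1}\ne0$, and the average of $\dot w_k$ over $r_{k-1}$ is $-r_k/8$. This applies to $k=t$, and to $k=s$ when $r_{s+1}\ne r_s$.
\item If $r_{s+1}\ne r_s$, then $2^{s+1}w_{s+1}$ is $1$ or $2$, according to the value of $r_{s+2}$.
\item If $r_{s+1}=r_s$, then $2^sw_s=2\cdot\one_{\{r_{s-1}\ne r_s\}}$ and $2^{s+1}w_{s+1}=-\one_{\{r_{s+2}\ne r_{s+1}\}}$.
\end{itemize}
Up to $O(2^{-s})$, the conditional means of the two terms of $X_s$ are therefore as follows.
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}\toprule
$(r_{s+1},r_s)$&$(x_1,x_2,x_3)$&first term&second term\\\midrule
$(+,+)$&$(d_t,d_s,d_{s+1})$&$\frac12\cdot\frac18=\frac1{16}$&$\frac14\cdot2\cdot\frac58=\frac5{16}$\\
$(+,-)$&$(d_s,d_t,d_{s+1})$&$\frac18$&$-\frac18$\\
$(-,+)$&$(d_{s+1},d_t,d_s)$&$\frac32\cdot(-\frac58)=-\frac{15}{16}$&$\frac18$\\
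$(-,-)$&$(d_{s+1},d_s,d_t)$&$\frac14\cdot(-1)\cdot(-\frac{13}{16})=\frac{13}{64}$&$\frac12\cdot2\cdot(-\frac58)=-\frac58$\\\bottomrule
\end{tabular}
\end{center}
The eight entries add up to $-\frac{55}{64}$. Each row has probability $\frac14$, and so does $B$.
\end{proof}

Let $n$ be uniform on $\Z/2^M\Z$ and independent of the signs. Put $y_k=n+d_k\bmod2^M$ for $-1\le k\le M-1$. These points are distinct by \eqref{eq:dist}. For a $2^M$-periodic sequence $z$, define the random variables
\[
\ell z=\sum_kw_kz(y_k),\qquad\dot\ell z=\sum_k\dot w_kz(y_k).
\]

\begin{lemma}[A fine-scale pattern]\label{lem:u}
Let $M\ge4$, $u=\one_{8\Z}$ and $\zeta(t)=t/\sqrt{1+t^2}$. Then $\abs{\ell u}+\abs{\dot\ell u}\le C$. For fixed signs, $\ell u$ depends only on $n\bmod8$, and
\[
\E_n\,\zeta(\ell u)=\gamma\one_B,\qquad\gamma=\tfrac18\big(2\zeta(\tfrac12)-\zeta(1)\big)=\tfrac18\big(\tfrac2{\sqrt5}-\tfrac1{\sqrt2}\big)>0 .
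\]
\end{lemma}
\begin{proof}
For $k\ge3$, all endpoints of the intervals $I_k$ are congruent modulo $8$. So for $F(d)=(d-\frac12)u(n+d)$, the quotient $F[I_k]$ takes the same value in $\{0,1\}$ for all $k\ge3$. The sum \eqref{eq:w1} telescopes, and $\abs{\dot\ell u}\le C$.

For $F(d)=u(n+d)$ the terms with $k\ge3$ vanish. What remains of \eqref{eq:w2} is a combination of the values of $u$ at $y_{-1},\dots,y_2$, which are distinct modulo $8$. Its nonzero coefficients are $(-1,1)$ if $r_1=r_2$, they are $(-1,1,-\frac12,\frac12)$ if $r_0=r_1\ne r_2$, and they are $(-1,\frac12,\frac12)$ on $B$. Each of the four points lies in $8\Z$ with probability $\frac18$, and $\zeta$ is odd.
\end{proof}

\subsection{A random colouring}
\begin{proposition}[Accumulation of the bias]\label{prop:discrete}
For all large $M$ there are a set $E\subset\Z/2^M\Z$ and a real $2^M$-periodic sequence $v$ with $\norm v_\infty\le C\sqrt M$ such that
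\[
Z:=\E\,\frac{\ell u\,\dot\ell v-\ell v\,\dot\ell u}{Y}\ \ge\ c\sqrt M\,\big(1+\E\,v(n)^2\big),
\]
where $Y=\big(1+16^M(\ell\one_E)^2+(\ell u)^2+(\ell v)^2\big)^{1/2}$.
\end{proposition}
\begin{proof}
Let $D\ge4$ be a large even integer, to be fixed in step (iii). Until then, implied constants do not depend on $D$ or $M$. Put
\[
\A=\{s\in D\Z:\ M/2\le s\le M-3\},\qquad q=D^2M .
\]
Represent elements of $\Z/2^M\Z$ by their binary digits in positions $0,\dots,M-1$. Write $y\sim y'$ if their digits agree outside $\A$. Give each equivalence class an independent uniform label in $\Z/q\Z$. The \emph{colour} of $y$ is the label of its class plus the sum of its digits in $\A$, modulo $q$. Let $V$ and $E$ be the sets of colour $0$ and colour $1$, and put $v=\sqrt q\,\one_V$.

From now on, expectations include the labels. Then $\E\,v(n)^2=1$, so it suffices to prove $Z\ge c\sqrt M$ on average: some choice of labels will then satisfy the proposition with constant $c/2$. By Lemma~\ref{lem:u}, $\E\abs{\ell v\,\dot\ell u}\le C\E\abs{\ell v}\le Cq^{-1/2}$. Put $\Xi=\ell u/Y$, so that $\abs\Xi\le1$, and let $\E_k$ denote expectation conditional on $y_k\in V$. Then
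\begin{equation}\label{eq:Z}
Z=q^{-1/2}\Big(\sum_k\E_k[\dot w_k\Xi]+O(1)\Big).
\end{equation}
Given $n$ and the signs, the event $y_k\in V$ has probability $1/q$. Conditioning on it therefore leaves the law of $n$ and the signs unchanged. The labels of the classes not containing $y_k$ remain independent and uniform.

\emph{(i) Two exceptional events.} Fix $k$ and condition on $y_k\in V$. The first exceptional event is that some $y_i\not\sim y_k$ lies in $V\cup E$. Its probability is at most $2M/q=2D^{-2}$.

Suppose next that $y_i\sim y_k$ with $i\ne k$, and put $a=\min(i,k)$, $b=\max(i,k)$. Let $\epsilon_s\in\{0,\pm1\}$ be digit $s$ of $y_i$ minus digit $s$ of $y_k$. Then
\begin{equation}\label{eq:digits}
d_i-d_k=\sum_{s\in\A}\epsilon_s2^s,\qquad\text{and}\quad\epsilon_s=0\ \text{ unless }\ a\le s\le b .
\end{equation}
Indeed, the two sides are congruent modulo $2^M$ and have moduli at most $2^{M-1}$ and $2^{M-2}$, so they are equal. The least $s$ with $\epsilon_s\ne0$ is the $2$-adic valuation of the sum, so it is at least $a$ by \eqref{eq:dist}. For the greatest such $s$, the sum has modulus greater than $2^{s-1}$, so $s\le b$.

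Thus $y_i\sim y_k$ forces $d_b-d_a$ into a fixed set of at most $3^{(b-a)/D+1}$ integers. Given $r_0,\dots,r_{\max(a,0)}$, the point $d_a$ is fixed and each value of $d_b$ has probability at most $2^{1-(b-a)}$. Since $D\ge4$, the probability of $y_i\sim y_k$ is at most $6\cdot2^{-\abs{i-k}/2}$. The second exceptional event is that $y_i\sim y_k$ for some $i$ with $\abs{i-k}\ge D/2$. Its probability is $O(2^{-D/4})=O(D^{-2})$.

\emph{(ii) Outside the exceptional events.} There is at most one $s\in\A$ with $\abs{s-k}<D/2$. Let $K_k$ be the event that such an $s$ exists, that $w(d_k+2^s)\ne0$, and that digit $s$ of $y_k$ is $0$.

Assume that neither exceptional event occurs. By \eqref{eq:digits}, any $y_i\in V\cup E$ with $i\ne k$ differs from $y_k$ in digit $s$ only. Its colour is then $\pm1$. So it must lie in $E$, digit $s$ of $y_k$ must be $0$, and $d_i=d_k+2^s$. Conversely, if digit $s$ of $y_k$ is $0$, then $y_k+2^s\in E$. It follows that $\ell v=\sqrt q\,w_k$, and that $\ell\one_E\ne0$ exactly on $K_k$.

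On $K_k$ we have $\abs{\ell\one_E}\ge2^{-M}$, and hence $\abs\Xi\le C2^{-M}$. Off $K_k$ we have $\abs{\Xi-\zeta(\ell u)}\le C\abs{\ell v}\le C\sqrt q\,2^{-k}$. Together with (i), this gives
\[
\E_k[\dot w_k\Xi]=\E\big[\dot w_k\,\zeta(\ell u)(1-\one_{K_k})\big]+O\big(D^{-2}+\sqrt q\,2^{-k}\big).
\]

\emph{(iii) Summation.} Reversing all signs replaces $d_k$ by $1-d_k$ and preserves $w_k$ and $B$. Hence $\E[\dot w_k\zeta(\ell u)]=\gamma\E[\dot w_k\one_B]=0$. For fixed signs and $s\in\A$, digit $s$ of $y_k$ is a fair bit independent of $n\bmod8$. By Lemmas~\ref{lem:u} and~\ref{lem:bias},
\begin{align*}
\sum_k\E_k[\dot w_k\Xi]&=-\frac\gamma2\sum_{s\in\A}\E\Big[\one_B\sum_{\abs{k-s}<D/2}\dot w_k\one_{\{w(d_k+2^s)\ne0\}}\Big]+O\big(MD^{-2}+D\sqrt M\big)\\
&=\frac\gamma2\,\abs\A\Big(\frac{55}{1024}+O\big(2^{-D/2}+2^{-M/2}\big)\Big)+O\big(MD^{-2}+D\sqrt M\big).
\end{align*}
Here $\abs\A=M/(2D)+O(1)$. Fix $D$ large enough. Then the last expression is at least $cM$ for all large $M$, and \eqref{eq:Z} gives $Z\ge c\sqrt M$.
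\end{proof}

\subsection{From the model to a periodic signal}
\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Put $\lambda=1-\eps$. We may allow $f$ to take values in $\R^4$, with the Euclidean norm as the modulus. Indeed, for $e$ uniform on the unit sphere, $\abs X=c_4\,\E_e\abs{X\cdot e}$ with an absolute constant $c_4$. Hence $\N(f_\lambda)-\N(f)$ is $c_4$ times the average of the same difference for the real signals $f\cdot e$, and $\norm{f\cdot e}_\av\le\norm f_\av$.

Take $2^{-J-1}$ as the unit of length; this does not affect means. The cells of the shift now have lengths $2^k$ with $1\le k\le J+1$. Our signal will be $f=F'$ with $F$ Lipschitz and $2^M$-periodic, so that $f$ is $1$-periodic in the original units.

\emph{(i) Reduction to the finest scales.} Fix $\theta=x-\beta$, and let $y$ be the left endpoint of the lattice cell of length $1$ containing $x$. Then $x-y$ depends only on $\theta$. The cell of length $2^k$ containing $x$ is $y+I_k$, where $r_k=1$ if $x$ lies in its left half and $r_k=-1$ otherwise. As functions of the uniform variable $\theta$, the signs $r_0,\dots,r_{J+1}$ are independent and uniform. For $I=y+I_k$ we have $\Theta_I(x)=r_{k-1}h_I(x)$. Writing $\langle f\rangle_k$ for the mean of $f$ over $y+I_k$, we get
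\begin{gather*}
S^J_\beta f(x)=\sum_{k=1}^{J+1}r_{k-1}\big(\langle f\rangle_{k-1}-\langle f\rangle_k\big)=\sum_{k=-1}^{M-1}w_kF(y+d_k)+\mathcal Rf(y),\\
\mathcal Rf=-r_{M-1}\langle f\rangle_M+\sum_{k=M+1}^{J+1}r_{k-1}\big(\langle f\rangle_{k-1}-\langle f\rangle_k\big).
\end{gather*}
The same identity holds for $f_\lambda$, with the primitive $\lambda^{-1}F(\lambda\,\cdot)$. By periodicity of $F$, we have $\mathcal Rf=0$.

For fixed signs, $\mathcal R$ is a convolution. The frequencies of $f_\lambda$ are $\lambda2^{-M}p$ with $p\in\Z\setminus\{0\}$. Recall that $\abs{\hatt h(t)}=2\sin^2(\pi t/2)/(\pi\abs t)$. At such a frequency, the symbol of $\mathcal R$ therefore has modulus at most
\[
\frac{\abs{\sin\pi\lambda p}}{\pi\lambda\abs p}+\sum_{i\ge1}\abs{\hatt h(\lambda2^ip)}\le2\eps+C\sum_{i\ge1}\min\Big(\eps^22^i\abs p,\ \frac1{2^i\abs p}\Big)\le C\eps .
\]
By Parseval's identity, $\norm{\mathcal Rf_\lambda}_\av\le C\eps\norm f_\av$. Thus, with $y$ now uniform on $[0,2^M)$,
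\begin{equation}\label{eq:Nlambda}
\N(f_\lambda)=\lambda^{-1}\,\E\Big|\sum_kw_kF(y+\lambda d_k)\Big|+O(\eps\norm f_\av).
\end{equation}
For $\lambda=1$ the formula holds without an error term.

\emph{(ii) The signal.} Take $E$ and $v$ from Proposition~\ref{prop:discrete}, and put $z=u+iv$ and $\xi=8^M$. Extend a sequence $b$ to $\R$ by $b^\sharp(y)=\operatorname{dist}(y,\Z)\,b(\lfloor y\rfloor)$. The extension is $\norm b_\infty$-Lipschitz. Define
\[
F(y)=\big(\one_{2\Z}^\sharp(y),\ 4^M\one_E^\sharp(y),\ e^{2\pi i\xi y}z^\sharp(y)\big)\in\R\times\R\times\mathbb C=\R^4 .
\]
Then $\norm f_\av\le C\xi\,(1+\E\,v(n)^2)^{1/2}$.

In \eqref{eq:Nlambda}, replace $y+\lambda d_k$ by $y+d_k$ inside the three extended sequences, but not in the exponential. The error is at most $C4^M\eps\sum_k\abs{w_kd_k}\le C4^MM\eps\le C\xi\eps$. Since $\xi d_k$ is an integer, the exponential equals $e^{2\pi i\xi(y-\eps/2)}e^{it(d_k-1/2)}$ with $t=-2\pi\xi\eps$. By \eqref{eq:w1}, $\abs{\ell\one_{2\Z}}=1$. The common factor $\operatorname{dist}(y,\Z)$ has mean $\frac14$ and is independent of $n=\lfloor y\rfloor$. So, if we put
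\[
Q(t)=\E\Big(1+16^M(\ell\one_E)^2+\abs{P(t)}^2\Big)^{1/2},\qquad P(t)=\sum_kw_ke^{it(d_k-1/2)}z(y_k),
\]
then
\[
\N(f_\lambda)-\N(f)=\tfrac14\big(Q(-2\pi\xi\eps)-Q(0)\big)+O\big(\xi\eps+\eps\norm f_\av\big).
\]
Here we used $Q\le C4^M$ to remove the factor $\lambda^{-1}$.

\emph{(iii) Taylor expansion.} We have $P(0)=\ell z$ and $P'(0)=i\dot\ell z$. Hence $\operatorname{Re}(\overline{P(0)}P'(0))=\ell v\,\dot\ell u-\ell u\,\dot\ell v$, and $Q'(0)=-Z$. Also
\[
\abs{Q''}\le\E\big(\abs{P''}+\abs{P'}^2\big)\le C\big(2^M\sqrt M+M^3\big)\le C4^M .
\]
Since $\xi\eps\le4^{-M}$, the second-order term is $O(\xi\eps)$. Therefore, for large $M$,
\[
\N(f_\lambda)-\N(f)=\tfrac\pi2\,\xi\eps Z+O\big(\xi\eps\,(1+\E\,v(n)^2)^{1/2}\big)\ge c\,\xi\eps\sqrt M\,\big(1+\E\,v(n)^2\big).
\]
The right side is at least $c\,\eps\sqrt M\,\norm f_\av$. It remains to pass to a real component $f\cdot e$ and normalize.
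\end{proof}

\subsection{Pooling and the feature map}
\begin{proof}[Proof of Theorem~\ref{mt:B}]
Write $\Omega=\Omega_1(\eps,J)$. The upper bounds are in Theorem~\ref{mt:A}. For the lower bounds put $M=\min\{J+1,\lfloor\frac15\log_2\frac1\eps\rfloor\}$, and let $M_1=M_1(\phi)\ge M_0$ be large.

\emph{The case $M\ge M_1$.} Here $\Omega\asymp\eps\sqrt M$. Fix $\tau_0\in C_c^\infty(\R)$ with $\abs{\tau_0}\le1$, $\abs{\tau_0'}\le1$ and $\tau_0(x)=x$ on $[-\frac12,\frac12]$. Put $\tau(x)=\eps2^J\tau_0(2^{-J}x)$. This warp is allowed in all three suprema, and $\norm{\tau''}_\infty\le C2^{-J}\eps$. With $R=2^{J-3}$ and $\lambda=1-\eps$, we have $\rho(x)=\lambda x$ on $[-4R,4R]$.

Take $f$ from Proposition~\ref{prop:periodic}, and put
\[
f^R=f\one_{[0,R]},\qquad U=\Psi_1'L_\tau f^R-L_\tau\Psi_1'f^R .
\]
Then $\norm{f^R}=\sqrt R$, and $\norm U\le C\Omega\sqrt R$ by Theorem~\ref{mt:A}. The function $U$ is supported in $[-2,R/\lambda+2]$. On $[2/\lambda,(R-2)/\lambda]$ it equals the $\lambda^{-1}$-periodic function $\Psi_1'f_\lambda(x)-\Psi_1'f(\lambda x)$. The rest of its support has bounded measure. Since $R$ is large,
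\[
\Big|\int U\Big|\ge\frac{R-4}\lambda\,\abs{\N(f_\lambda)-\N(f)}-C\Omega\sqrt R\ge c_1\Omega R,\qquad\norm U_1\le C_1\Omega R,
\]
with absolute constants $c_1,C_1$. Choose $K=K(\phi)$ with $\int_{\abs x>K}\phi\le c_1/(2C_1)$. As $U$ is supported in $[-2^J,2^J]$,
\[
\Big|\int_{\abs x\le(K+1)2^J}A_JU\Big|\ge\Big|\int U\Big|-\frac{c_1}{2C_1}\norm U_1\ge\frac{c_1}2\,\Omega R .
\]
By Cauchy--Schwarz, $\norm U\ge\norm{A_JU}\ge c_\phi\Omega\norm{f^R}$. Thus $\wcov\ge c_\phi\Omega$. By \eqref{eq:cov}, \eqref{eq:split} and \eqref{eq:pool}, both $\wlin$ and $\omega_\Phi$ are at least $c_\phi\Omega-C_\phi\eps$. This is at least $c_\phi\Omega/2$ if $M_1$ is large enough.

\emph{The case $M<M_1$.} Here $\Omega\le C_\phi\eps$, so lower bounds of order $\eps$ suffice. The constant warp $\tau\equiv2^J\eps$ and the first component of $\Phi$ give
\[
\omega_\Phi\ge\sup_t\abs{\hatt\phi(t)}\,\abs{e^{-2\pi i\eps t}-1}\ge c_\phi\eps .
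\]
Since $\hatt h$ vanishes on $2\Z$, we have $\N(e_{2^J})=\abs{\hatt h(1)}=2/\pi$ and $\N(e_{2^{J+1}})=0$. Join these two frequencies by $O(1/\eps)$ dilations of ratio at most $1+\eps$. Lemma~\ref{lem:test} bounds each increment of $\N(e_\xi)$ by $2\wcov$, and each increment of $2^{-J}\xi\,\N(e_\xi)$ by $4\wlin$. Hence $\wcov\ge c\eps$ and $\wlin\ge c\eps$.
\end{proof}

%==================================================================
\section{A single lattice}\label{sec:single}

Let $\psi\in C^{1,\delta}$ and $\tau(x)=\eps x$. In this section put $\lambda=1/(1-\eps)$ and
\[
B_o=\lambda\sum_{i\ge0}\hatt\psi(2^i\lambda o)\,\hatt\Theta(-2^i\eps\lambda o),\qquad\sigma_\eps^2=\sum_{o\in2\Z+1}\abs{B_o}^2 .
\]
By [Chu26, Theorem~5.6], $\norm{G_\beta}\ge c\,\sigma_\eps\sqrt{J+1}-C\eps$ for every $\beta$ and all $J\ge J_0(\eps)$. So we only need to find one nonzero $B_o$.

\begin{proof}[Proof of Theorem~\ref{mt:C}]
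Since $\psi$ is continuous, \eqref{eq:filter} holds. For $t>0$ define
\[
R(t)=\sum_{i\ge1}\pp(2^{i-1}t)\Big(\prod_{l=0}^{i-2}\qq(2^lt)\Big)\hatt\Theta(-2^it),\qquad
W(t)=\pp\big(\tfrac{1+t}2\big)\hatt\Theta(-t)+\qq\big(\tfrac{1+t}2\big)R(t).
\]
Both functions are continuous, because $\abs\pp,\abs\qq\le1$ and $\hatt\Theta$ decays at a power rate. For odd $o>0$ and $t=\eps\lambda o$ we have $\lambda o=o+t$. Iterating \eqref{eq:filter} and using periodicity gives
\begin{equation}\label{eq:Bo}
B_o=\lambda\,\hatt\varphi\big(\tfrac{o+t}2\big)\,W(t).
\end{equation}

We claim that $W\not\equiv0$. By definition, $R(t/2)=\pp(t/2)\hatt\Theta(-t)+\qq(t/2)R(t)$. If $W\equiv0$, inverting the unitary matrix in \eqref{eq:filter} gives
\[
\hatt\Theta(-t)=\overline{\pp(t/2)}\,R(t/2),\qquad R(t)=\overline{\qq(t/2)}\,R(t/2).
\]
Now $\abs{\hatt\Theta(-t)}=\abs{\pp(t/4)\hatt\varphi(t/4)\sin(\pi t/2)}$ vanishes at $0$ to higher order than $\pp$. The first identity therefore shows that $R(t)\to0$ as $t\to0$. The second shows that $\abs{R(t)}\le\abs{R(2^{-k}t)}$ for all $k\ge0$. Hence $R\equiv0$ and $\hatt\Theta\equiv0$, a contradiction.

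Choose an open interval $U\subset(0,\infty)$ of length less than $1$ on which $W\ne0$. For small $\eps$, at least $c/\eps$ odd integers $o$ have $t=\eps\lambda o\in U$. The corresponding numbers $x=(o+t)/2$ lie in $(0,C/\eps]$. They are distinct modulo $1$, since $x\equiv(1+t)/2$. If $\hatt\varphi(x)=0$, the product formula gives $\qq(2^{-k}x)=0$ for some $1\le k\le C\log\frac1\eps$. Then $x\equiv2^kx_0\pmod1$, where $x_0$ is one of the finitely many zeros of $\qq$ in $[0,1)$. This excludes at most $C\log\frac1\eps$ values of $o$. For small $\eps$ some value remains, and $B_o\ne0$ by \eqref{eq:Bo}.
\end{proof}

%==================================================================
\section{Discussion}\label{sec:disc}

\paragraph{Summary.}
After averaging over lattices, only the Lipschitz constant of the warp enters the covariance bound. Spectral decay of order $\alpha>1$ gives Lipschitz stability uniformly in $J$. For finite filters, decay of order $1$ is necessary for a Lipschitz covariance bound. Haar lies at this threshold, and it loses exactly the factor $\sqrt{\min\{J+1,\log_2\frac1\eps\}}$, both before and after the modulus and pooling.

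\paragraph{Limitations.}
Our constants are not explicit, unlike the finite-depth constants of [Chu26]. The constants in the Haar lower bound are small, so Theorem~\ref{mt:B} does not predict visible growth in the range of $J$ and $\eps$ tested numerically there. Theorem~\ref{mt:C} covers small $\eps$ only. All results are one-dimensional.

\paragraph{Further directions.}
At $\alpha=1$ we prove a lower bound only for Haar. We do not know whether every generator whose best decay exponent is $1$ must also lose an unbounded factor.

\end{document}
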